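\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newenvironment{proof}{\noindent{\bf Proof.~}}{\hfill$\Box$\medskip}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\lp}{\mathit{lp}}
\newcommand{\val}{\mathit{val}}

\title{A $0.736$-Approximation Algorithm for the\\ Maximum Asymmetric Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximum asymmetric traveling salesman problem (Max ATSP) asks for a heaviest tour in a complete directed graph with nonnegative arc weights. We give a deterministic polynomial-time $(\frac{53}{72}-\epsilon)$-approximation algorithm for every fixed $\epsilon>0$, and hence a $0.736$-approximation. The best ratio with a complete proof in the literature was $\frac7{10}$. The main new tool is a local search that rounds a Sherali--Adams solution to a cycle cover with half-edges. It loses almost no weight, and it pays for cycles of length two at nearly the rate of independent rounding.
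\end{abstract}

\section{Introduction}

An instance of Max ATSP is a complete loopless directed graph $G=(V,E)$ on $n$ vertices with nonnegative rational arc weights $w$. We look for a Hamiltonian cycle, or \emph{tour}, of maximum weight, and we denote this weight by $\opt$. Symmetric weights give the undirected problem Max TSP. An algorithm for Max ATSP also applies, with the same ratio, to maximizing the compression achieved by a common superstring \cite{TU}.

For Max TSP, Dudycz, Marcinkowski, Paluch and Rybicki \cite{DMPR} reached the ratio $\frac45$. They add cycle covers to a matching, suppress troublesome subgraphs by means of half-edges, and split the resulting multigraphs into sets of paths. In directed graphs one cycle cover and one matching would give $\frac34$, were it not for cycles of length two. We show how to remove most of the loss that these cycles cause.

\smallskip
{\bf Previous results.} The first guarantee for Max ATSP was $\frac12$, due to Fisher, Nemhauser and Wolsey \cite{FNW}. It was raised to $\frac{38}{63}$ by Kosaraju, Park and Stein \cite{KPS}, to $\frac8{13}$ by Bl\"aser \cite{B1}, to $\frac58$ by Lewenstein and Sviridenko \cite{LS}, and to $\frac23$ by Kaplan, Lewenstein, Shafrir and Sviridenko \cite{KLSS}. Paluch, Elbassioni and van Zuylen \cite{PEZ} introduced half-edges and gave a simpler $\frac23$-approximation. Paluch \cite{P710} obtained $\frac7{10}$.

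A ratio of $\frac34$ was announced in the earlier manuscript \cite{P34}. The paper \cite{P710} describes itself as a simpler and weaker version of that manuscript, and notes that a fully detailed version would be much longer. We know of no complete proof of the ratio $\frac34$. The present paper does not reach it either, and it does not improve the ratio for symmetric weights.

\smallskip
{\bf Related Work.} For weights zero and one, $\frac34$-approximations were given by Bl\"aser \cite{B2} and by Paluch \cite{P01}. In the general case it is NP-hard to beat $\frac{203}{204}$ \cite{KS}. Local search along short alternating trails was recently used for weighted triangle-free $2$-matchings \cite{BGKN}, where the forbidden cycles can be avoided at an arbitrarily small cost. This is impossible for directed $2$-cycles, because finding a heaviest cycle cover without them is APX-hard \cite{BM}.

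\smallskip
{\bf Our approach and results.} We solve a constant level of the Sherali--Adams hierarchy \cite{SA}, which gives a value $x_g$ to every arc $g$. From this solution we build two sets of disjoint paths, and we keep the heavier one.

\emph{Path-$2$-coloring.} The first set comes from a matching $M$ and a relaxed cycle cover, whose total weight is about $\frac32\opt$. Half-edges make the $2$-cycles that lie on pairs joined by $M$ harmless. This gadget is a weighted variant of the one in \cite{P01}. Any other $2$-cycle costs something only if the two arcs of $M$ next to it both point the wrong way. We charge this cost to the arcs of $M$, so that $M$ can be chosen by one maximum weight matching computation.

\emph{Rounding by local search.} Let $e,f$ be opposite arcs. If $x$ is written as an arbitrary convex combination of cycle covers, then $e$ and $f$ may occur together with probability $\min(x_e,x_f)$. Our rounding pays for their $2$-cycle only at the rate
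\[
\frac{2x_ex_f}{1+x_e+x_f},
\]
which equals $x_ex_f$ when $x_e+x_f=1$. The idea is to move the current solution repeatedly, along short alternating paths, towards a fresh local sample from the relaxation. A sample never contains a $2$-cycle. Thus every $2$-cycle is destroyed at rate at least one, while a new one can arise only if one of its arcs is already present. We turn this process into a deterministic local search with a potential that depends on $x$. Random swaps along alternating paths were used for rounding in \cite{CVZ}, and local search with an auxiliary potential goes back to \cite{KMSV}. As far as we know, their combination with local samples is new.

\emph{Inserting paths.} The first solution falls short of $\frac34$ mainly on pairs with large $x_e+x_f$. A second and much simpler local search collects a fraction $1/(2-x_e-x_f)$ of the value of every pair. It is therefore strong exactly where the first solution is weak.

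Our main theorem is the following.

\begin{theorem}\label{main}
For every $\epsilon>0$, Max ATSP has a deterministic $(\frac{53}{72}-\epsilon)$-approximation algorithm. Its running time is $n^{O(1/\epsilon)}$ times a polynomial in the input length. In particular, Max ATSP has a polynomial-time $0.736$-approximation algorithm.
\end{theorem}

\section{Path-$2$-coloring in the presence of $2$-cycles}

A {\bf\em path set} is the arc set of a family of vertex-disjoint directed paths. Every path set extends to a tour, so its weight is at most $\opt$, and it suffices to find a heavy path set. A {\bf\em path-$2$-coloring} of a directed multigraph partitions its arcs into two path sets. We call a loopless directed multigraph {\bf\em subcubic} if every vertex has indegree at most two, outdegree at most two and total degree at most three.

We use the path coloring lemma of Kosaraju, Park and Stein \cite{KPS}, which is proved in \cite{B1}.

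\begin{lemma}[\cite{KPS,B1}]\label{kps}
Every subcubic directed multigraph without $2$-cycles has a path-$2$-coloring, and one can be found in polynomial time.
\end{lemma}

Suppose that a subcubic multigraph has at most two arcs between any two vertices. Then its $2$-cycles are vertex-disjoint, and each vertex of a $2$-cycle is incident with at most one further arc, its {\bf\em outer arc}. A $2$-cycle is {\bf\em traversed} if it has two outer arcs, one entering it and one leaving it. The other $2$-cycles can be shrunk, as was done in \cite{P01}.

\begin{lemma}\label{color}
Let $H$ be subcubic, with at most two arcs between any two vertices and with no traversed $2$-cycle. Then a path-$2$-coloring of $H$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Shrink each $2$-cycle to a vertex. Every new vertex is a source or a sink of degree at most two, so Lemma~\ref{kps} applies to the shrunk multigraph.

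Suppose that the $2$-cycle on $a,b$ became a source. Its outer arcs have distinct colors. So we can name the colors $i,j$ in such a way that the outer arc at $a$, if present, has color $i$, and the one at $b$, if present, has color $j$. Give $(b,a)$ color $i$ and $(a,b)$ color $j$. Both color classes keep indegrees and outdegrees at most one. No monochromatic cycle meets $\{a,b\}$, since no arc enters this set and the two arcs inside it have distinct colors. Sinks are treated symmetrically.
\end{proof}

\section{A relaxation that can be inspected like a tour}

Put $L=\lceil 5/\epsilon\rceil$ and $r=20L$. If $n\le r$ we try all tours, so assume $n>r$. Let $W$ be the largest arc weight. We may assume $0<W\le\opt$.

Each vertex $a$ has two {\bf\em ports} $a^+$ and $a^-$. The arc $(a,b)$ {\bf\em occupies} $a^+$ and $b^-$. The linear program has a variable $y(S)\ge0$ for every set $S$ of at most $r$ arcs. Its constraints are
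\begin{align}
&y(\emptyset)=1,\qquad y(S)=0\ \text{ if $S$ is not a path set},\notag\\
&\sum_{g\text{ occupies }p}y(S\cup\{g\})=y(S)\qquad\text{for every port $p$ and every $S$ with $|S|<r$.}\label{marg}
\end{align}
We write $x_g=y(\{g\})$ and maximize $\sum_g w(g)x_g$. Fix an optimal solution and let $\lp$ be its value. Each tour $T$ gives a feasible solution, in which $y(S)=1$ if $S\subseteq T$ and $y(S)=0$ otherwise. Hence $\lp\ge\opt$.

An {\bf\em inspection} is a deterministic rule that asks, adaptively, which arc occupies a given port. If $S$ is the set of answers so far, then the next answer is $g$ with probability $y(S\cup\{g\})/y(S)$. For at most $r$ questions this is well defined by (\ref{marg}). The {\bf\em outcome} is the set $S$ of all answers. It determines the whole run, and it has probability $y(S)$.

\begin{lemma}\label{couple}
Let $I$ and $J$ be inspections that ask at most $r$ questions in total. Their outcomes can be coupled so that each has its own distribution and their union is always contained in a tour.
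\end{lemma}
\begin{proof}
Give the pair of outcomes $(S,S')$ probability $y(S\cup S')$. Applying (\ref{marg}) once for each question of $J$ gives $\sum_{S'}y(S\cup S')=y(S)$. In the same way, $\sum_S y(S\cup S')=y(S')$. If $y(S\cup S')>0$, then $S\cup S'$ is a path set and extends to a tour.
\end{proof}

In particular, if an inspection asks about a port of $g$, then it sees $g$ with probability $x_g$. Asking about all ports $a^+$ with $a\in U$ yields at most $|U|-1$ arcs inside $U$. So we obtain the following.

\begin{fact}\label{subtour}
If $1\le|U|<r$, then the arcs with both ends in $U$ have total $x$-value at most $|U|-1$.
\end{fact}

By a {\bf\em pair} we mean a set $P$ of two vertices. Of the two arcs on $P$ we call one, $e=e_P$, {\bf\em light} and the other, $f=f_P$, {\bf\em heavy}, so that $w(e)\le w(f)$. We put
\begin{gather*}
s_P=x_e+x_f,\qquad q_P=\frac{2x_ex_f}{1+s_P},\qquad z_P=w(e)x_e+w(f)x_f,\\
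d_P=w(f)-w(e),\qquad \mu_P=\min\{d_P,\,w(e)\}.
\end{gather*}
Then $s_P\le1$ by Fact~\ref{subtour}, and $\lp=\sum_Pz_P$. Moreover,
\begin{equation}\label{zmu}
z_P=s_Pw(e)+x_fd_P\ \ge\ (s_P+x_f)\,\mu_P .
\end{equation}

\section{A relaxed cycle cover with respect to a matching}

In this section $M$ is any {\bf\em matching}, that is, a set of vertex-disjoint arcs. The pairs joined by its arcs are the {\bf\em $M$-pairs}. Their heavy arcs form a path set, so
\begin{equation}\label{heavyM}
\sum_{P\text{ an $M$-pair}}w(f_P)\le\opt .
\end{equation}
For an arc $m$ on a pair $P$, put $\bar w(m)=\frac12\big(w(m)+w(f_P)\big)$.

We build an undirected multigraph $\Gamma$. Its nodes are the $2n$ ports and one further node $\hat a$ for every vertex $a$ covered by $M$. It has three kinds of {\bf\em real} edges, whose weights we again denote by $w$.
\begin{enumerate}
\item For each arc $(a,b)$ that is not on an $M$-pair there is an edge $a^+b^-$ of weight $w(a,b)$. We identify this edge with the arc.
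\item For each vertex $a$ with partner $b$ in $M$ there are two {\bf\em half-edges}: $\hat aa^+$ of weight $w(a,b)$, and $\hat aa^-$ of weight $w(b,a)$.
\item For each $m=(a,b)\in M$ there is an edge $\hat a\hat b$ of weight $\bar w(m)$.
\end{enumerate}
Put $\pi(p)=0$ for a port $p$, and $\pi(\hat a)=w(f_P)$, where $P$ is the $M$-pair containing $a$. In addition to the real edges, any two nodes $p,p'$ are joined by a {\bf\em void} edge of weight $-\pi(p)-\pi(p')$.

A {\bf\em relaxed cycle cover} is a perfect matching $N$ of $\Gamma$. Its weight accounts for the arcs of $M$ as well as for those of the cover. For a pair $P$ that is not an $M$-pair, let $B_P(N)=1$ if $N$ contains both arcs on $P$. In all other cases let $B_P(N)=0$.

Let $P$ have light arc $(a,b)$. We say that an arc $m\ne(b,a)$ {\bf\em threatens} $P$ if it enters $a$ or leaves $b$. Let $\theta_P\in\{0,\frac12,1\}$ be half the number of arcs of $M$ that threaten $P$. Note that $\theta_P=0$ for every $M$-pair. The {\bf\em value} of $N$ is
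\[
\val(N)=w(N)-\sum_P\theta_P\,\mu_P\,B_P(N).
\]

\begin{lemma}\label{extract}
From a relaxed cycle cover $N$ we can compute, in polynomial time, a path set of weight at least $\frac12\val(N)$.
\end{lemma}
\begin{proof}
We form two directed multigraphs $H_0$ and $H_1$ on $V$. Both contain all edges of the first kind in $N$. For each $m=(a,b)\in M$, with pair $P$, we add arcs as follows.
\begin{enumerate}
\item[(i)] If $N$ contains the real edge $\hat a\hat b$, we add $m$ to $H_0$ and $f_P$ to $H_1$.
\item[(ii)] If $N$ covers both $\hat a$ and $\hat b$ by half-edges, we add one arc for each of them to both multigraphs. The half-edges $\hat aa^+$ and $\hat bb^-$ each give a copy of $(a,b)$. The half-edges $\hat aa^-$ and $\hat bb^+$ each give a copy of $(b,a)$.
\item[(iii)] Otherwise a void edge covers $\hat a$ or $\hat b$, and we add nothing.
\end{enumerate}
In case (iii) a void edge contributes $-w(f_P)$ at one of the two nodes, while the other node contributes at most $w(f_P)$. Hence $\frac12\big(w(H_0)+w(H_1)\big)\ge w(N)$.

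Each port is occupied by at most one arc of the first kind, and case (i) adds only one arc at a vertex. In case (ii), suppose that $N$ contains $\hat aa^+$. Then $a$ has an outgoing arc on $P$, one more arc on $P$, and at most one other arc, which enters $a$. The case of $\hat aa^-$ is symmetric. So $H_0$ and $H_1$ are subcubic, with at most two arcs on any pair.

A $2$-cycle on an $M$-pair comes from $\hat aa^+,\hat bb^+$ or from $\hat aa^-,\hat bb^-$. Its outer arcs all enter it in the former case and all leave it in the latter. Thus it is not traversed.

Any other $2$-cycle lies on a pair $P$ with $B_P(N)=1$. Let $e=(a,b)$ be its light arc and $f=(b,a)$ its heavy arc. These arcs use all four ports of $P$, so the outer arcs can only come from case (i). If an outer arc is missing, then it is missing in both multigraphs, and we leave the $2$-cycle unchanged.

Otherwise consider one of $H_0,H_1$. Let $T_a=1$ if the outer arc at $a$ enters $a$, and let $T_b=1$ if the outer arc at $b$ leaves $b$. Let these numbers be $0$ otherwise.
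\begin{itemize}
\item If $T_a=T_b=1$, we replace $f$ by a second copy of $e$, or we delete $e$, whichever is cheaper. This loses $\mu_P$.
\item If $T_a=T_b=0$, we replace $e$ by a second copy of $f$. This gains $d_P\ge\mu_P$.
\item If $T_a\ne T_b$, the $2$-cycle is not traversed, and we keep it.
\end{itemize}
In each case the multigraph stays subcubic, and its weight changes by at least $\mu_P(1-T_a-T_b)$. In $H_0$ we have $T_a+T_b=2\theta_P$, and in $H_1$ we have $T_a+T_b\le2$. So the average change over the two multigraphs is at least $-\theta_P\mu_P$.

The $2$-cycles are vertex-disjoint, so these repairs do not affect one another. After them, the heavier multigraph has weight at least $\val(N)$ and satisfies the assumptions of Lemma~\ref{color}. We return its heavier color class.
\end{proof}

For an arc $m$ on a pair $P$, define its {\bf\em score} by
\[
c(m)=z_P+(1-s_P)\,\bar w(m)-\frac12\sum_{P':\ m\text{ threatens }P'}\mu_{P'}\,q_{P'} .
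\]
The score does not depend on $M$. The next lemma is the core of the algorithm.

\begin{lemma}\label{round}
For any matching $M$ we can compute, with $n^{O(L)}$ arithmetic operations, a relaxed cycle cover $N$ such that
\[
\val(N)\ \ge\ \lp+c(M)-\frac{8}{L}\opt .
\]
\end{lemma}
The proof is in Section~\ref{roundproof}.

\section{Choosing the matching $M$}

We let $M$ be a matching of maximum total score. For $\alpha,\beta\ge0$ define
\[
D(\alpha,\beta)=\frac{\alpha\beta(1-\beta)}{1+\alpha+\beta}-\frac{\alpha(1-\alpha-\beta)}4,
\]
and put $D_P=D(x_{e_P},x_{f_P})$.

\begin{lemma}\label{first}
For this $M$, Lemmas~\ref{round} and \ref{extract} give a path set $F_1$ with
\[
w(F_1)\ \ge\ \sum_P\Big(\frac34z_P-\frac12\mu_PD_P\Big)-\frac5L\opt .
\]
\end{lemma}
\begin{proof}
Regard the arcs as the edges of an undirected multigraph. The vector $(1-\frac1r)\frac x2$ has total at most $1$ at every vertex. Inside an odd set $U$ it has total at most $\frac{|U|-1}2$. This follows from Fact~\ref{subtour} if $|U|<r$, and from the bound $(1-\frac1r)\frac{|U|}2$ if $|U|\ge r$. By Edmonds' theorem \cite{Ed}, the vector is a convex combination of matchings.

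Therefore $c(M)\ge(1-\frac1r)X$, where $X=\frac12\sum_mx_mc(m)$. An arc $m$ on $P$ has $c(m)\le w(f_P)$, so $c(M)\le\opt$ by (\ref{heavyM}). It follows that
\[
X\le c(M)+\frac{c(M)}{r-1}\le c(M)+\frac1L\opt .
\]

We now evaluate $X$ pair by pair. For $e=e_P$ and $f=f_P$ we have $x_e\bar w(e)+x_f\bar w(f)=z_P+\frac12x_ed_P$. The arcs that threaten $P$ have total $x$-value $2(1-x_f)$. Hence
\begin{align*}
X&=\sum_P\Big(\frac{s_Pz_P}2+\frac{1-s_P}2\Big(z_P+\frac{x_ed_P}2\Big)-\frac{1-x_f}2\,\mu_Pq_P\Big)\\
&\ge\ \sum_P\Big(\frac12z_P-\mu_PD_P\Big),
\end{align*}
where we used $d_P\ge\mu_P$. Lemma~\ref{round} now gives $\val(N)\ge\sum_P(\frac32z_P-\mu_PD_P)-\frac9L\opt$. Lemma~\ref{extract} completes the proof.
\end{proof}

\section{Inserting paths}

\begin{lemma}\label{second}
With $n^{O(L)}$ arithmetic operations we can compute a path set $F_2$ such that
\[
w(F_2)\ \ge\ \sum_P\frac{z_P}{2-s_P}-\frac3L\opt .
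\]
\end{lemma}
\begin{proof}
For an arc $g$ on a pair $P$, put $s_g=s_P$ and $w^*(g)=w(g)/(2-s_g)$. Note that $w^*(g)\le w(g)$.

Let $F$ be a path set and let $Q$ be a directed path with $L$ arcs. To {\bf\em insert} $Q$ into $F$, we delete all arcs of $F$ that meet a vertex of $Q$, and then add the arcs of $Q$. The result is a path set. Starting from the empty set, we insert paths as long as some insertion raises $w^*(F)$ by more than $W/n$. There are at most $n^2$ such steps. Let $F_2$ be the final path set.

Fix a vertex $a$ and $0\le i\le L$. Consider the inspection that follows $i$ arcs backwards from $a$ and $L-i$ arcs forwards. Its outcomes are paths, so the values $y(Q)$ sum to $1$ over the paths $Q$ that have $a$ in position $i$. Similarly, they sum to $x_g$ over the paths that have a given arc $g$ in a given position.

Give each path $Q$ the rate $y(Q)/L$. The total rate is $n/L$, and each arc $g$ is added at rate $x_g$. The paths through a given vertex have total rate $1+\frac1L$. For $g=(a,b)$, the paths through both $a$ and $b$ have total rate at least $s_g$, since they include the two disjoint families that contain $(a,b)$ and $(b,a)$. Hence an arc $g\in F_2$ is deleted at rate at most $2-s_g+\frac2L$. Here we count a deletion even if $g$ is then added back.

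Summing the changes of $w^*$ with these rates, we get
\[
\frac WL\ \ge\ \sum_gw^*(g)x_g-\sum_{g\in F_2}w^*(g)\Big(2-s_g+\frac2L\Big)\ \ge\ \sum_P\frac{z_P}{2-s_P}-w(F_2)-\frac2L\opt .
\]
Since $W\le\opt$, the lemma follows.
\end{proof}

\section{Summary}

\noindent\fbox{\begin{minipage}{0.97\textwidth}
\vspace{0.2cm}
{\bf\em Algorithm MaxATSP}
\begin{enumerate}
\item Solve the linear program of Section 3.
\item Compute a matching $M$ of maximum score.
\item Compute a relaxed cycle cover $N$ by the local search of Lemma~\ref{round}.
\item Build and repair the multigraphs $H_0$ and $H_1$. Path-$2$-color the heavier one, and let $F_1$ be its heavier color class.
\item Compute $F_2$ by inserting paths.
\item Extend the heavier of $F_1$ and $F_2$ to a tour.
\end{enumerate}
\vspace{0.05cm}
\end{minipage}}
\bigskip

To compare the two path sets we need one numerical inequality, which is proved in Section~\ref{ineqproof}.

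\begin{lemma}\label{ineq}
If $\alpha,\beta\ge0$ and $s=\alpha+\beta\le1$, then $\ 17\,D(\alpha,\beta)\le\dfrac{s(s+\beta)}{2-s}$.
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{main}.~}
We have $\frac1{2-s}=\frac12+\frac s{2(2-s)}$ and $\frac{17}{18}\cdot\frac34+\frac1{18}\cdot\frac12=\frac{53}{72}$. So Lemmas~\ref{first} and \ref{second} give
\[
\frac{17}{18}w(F_1)+\frac1{18}w(F_2)\ \ge\ \frac{53}{72}\,\lp+\frac1{36}\sum_P\Big(\frac{s_Pz_P}{2-s_P}-17\mu_PD_P\Big)-\frac5L\opt .
\]
Every term of the sum is nonnegative, by (\ref{zmu}) and Lemma~\ref{ineq}. Since $\lp\ge\opt$ and $5/L\le\epsilon$, the tour weighs at least $(\frac{53}{72}-\epsilon)\opt$.

The linear program has size $n^{O(L)}$, and all numbers that occur have length polynomial in $n^{L}$ and in the input length. This gives the running time. Finally, $\frac{53}{72}>0.736$.
\hfill$\Box$\medskip

The gap to $\frac34$ is caused only by the terms $\mu_PD_P$. They vanish if, on every pair, the two arcs have equal weights or one of them has weight zero. On such instances $F_1$ alone gives the ratio $\frac34-\epsilon$.

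\section{The proof of Lemma~\ref{round}}\label{roundproof}

{\bf The local search.} Put $\lambda_P=\theta_P\mu_P/(1+s_P)$. For each pair $P$ that is not an $M$-pair, with arcs $e$ and $f$, define
\[
w'(e)=w(e)-\lambda_Px_f,\qquad w'(f)=w(f)-\lambda_Px_e .
\]
On all other edges of $\Gamma$ let $w'=w$. Since $\lambda_P\le\mu_P\le w(e_P)$, we have $0\le w'\le w$ on the real edges. The potential is
\[
\Phi(N)=w'(N)-\sum_P\lambda_PB_P(N).
\]

A {\bf\em move} adds to $N$ at most $L$ pairwise disjoint real edges from outside $N$, and removes the edges of $N$ that meet them. It is allowed only if this leaves zero or two nodes uncovered. In the latter case it also adds the void edge between these two nodes. There are $n^{O(L)}$ moves.

We start from any perfect matching of $\Gamma$, and we make moves as long as some move raises $\Phi$ by more than $W/(nL)$. Since $|\Phi|=O(nW)$, this stops after $O(n^2L)$ steps. From now on $N$ is the final matching.

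\smallskip
{\bf Tours as matchings.} A tour $T$ defines a perfect matching $O$ of $\Gamma$ that consists of real edges. It contains the arcs of $T$ that are not on $M$-pairs. For an $M$-pair $\{a,b\}$, it contains $\hat aa^+$ and $\hat bb^-$ if $(a,b)\in T$. It contains $\hat aa^-$ and $\hat bb^+$ if $(b,a)\in T$, and it contains $\hat a\hat b$ otherwise.

The edge of $O$ at a given node can be {\bf\em looked up} with at most two questions about ports. So an inspection can explore $O$ locally, and by Lemma~\ref{couple} coupled inspections see parts of the same $O$.

Let $\xi_h$ be the probability that a lookup at an end of $h$ returns the edge $h$. Thus:
\begin{itemize}
\item $\xi_h=x_g$ if $h$ is the arc $g$, or a half-edge that gives a copy of $g$;
\item $\xi_h=1-s_P$ for the real edge $\hat a\hat b$ of an $M$-pair $P$;
\item $\xi_h=0$ for void edges.
\end{itemize}
An $M$-pair $P$ with arc $m\in M$ contributes $2z_P+(1-s_P)\bar w(m)$ to $\sum_hw(h)\xi_h$. Any other pair contributes $z_P$. By the definitions of $c$ and $\theta_P$,
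\begin{equation}\label{target}
\sum_hw(h)\xi_h-\sum_P\theta_P\mu_Pq_P=\lp+c(M).
\end{equation}

\smallskip
{\bf Rates of moves.} For every node $p$ we define an inspection $I_p$, which may propose a move together with a coefficient. It looks up the edge of $O$ at $p$. If this edge is in $N$, it proposes nothing. Otherwise it walks from $p$ along edges of $O$ and $N$ alternately, starting with $O$. It stops when it returns to $p$, or when it has traversed $L$ edges of each matching.
\begin{itemize}
\item If the walk returns to $p$ after $k\le L$ edges of $O$, it proposes adding these $k$ edges, with coefficient $\frac1{2k}$.
\item Otherwise it proposes adding the $L$ edges of $O$ that it traversed, with coefficient $\frac1{2L}$.
\end{itemize}
Both are moves. The first leaves no node uncovered. The second removes $L+1$ edges of $N$ and leaves two nodes uncovered.

The {\bf\em rate} of a move is the expected coefficient with which $I_p$ proposes it, summed over all $p$. There are at most $3n$ nodes, so the total rate is at most $\frac32n$.

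\begin{lemma}\label{rates}
The rates have the following properties.
\begin{enumerate}
\item A real edge $h\notin N$ is added at rate $\xi_h$.
\item An edge $h\in N$ is removed at a rate between $1-\xi_h$ and $(1+\frac1L)(1-\xi_h)$.
\item Each node receives a new void edge at rate at most $\frac1L$.
\item If $B_P(N)=1$, then the moves that remove at least one arc of $P$ have total rate at least $1$.
\item No move of positive rate adds both arcs of a pair.
\end{enumerate}
\end{lemma}
\begin{proof}
First suppose that all questions are answered according to one fixed tour. Consider an alternating cycle of $N\triangle O$ with $k$ edges of $O$.

If $k\le L$, each of its $2k$ nodes proposes the exchange of the whole cycle. So each of its edges is added or removed with total coefficient $1$.

If $k>L$, each of its $2k$ nodes proposes a window of $L$ consecutive edges of $O$, and there are $k$ such nodes for each direction around the cycle. An edge of $O$ on the cycle is added by $2L$ proposals, with total coefficient $1$. An edge of $N$ on the cycle is removed by $2(L+1)$ proposals, with total coefficient $1+\frac1L$. A node of the cycle is left uncovered by two proposals, with total coefficient $\frac1L$.

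Edges of $N\cap O$ are never removed.

To transfer these counts to the relaxation, fix an edge $h$. Let $J_h$ be the inspection that decides whether $h\in O$. If $h\in N\triangle O$, it also explores the alternating cycle of $h$ for $L$ further edges of $O$ in each direction. It makes at most $2L+2$ lookups. For every $p$, its outcome determines whether the proposal of $I_p$ adds or removes $h$, and with what coefficient. When $h\in N$, it also determines whether that proposal leaves a given end of $h$ uncovered.

Couple $I_p$ with $J_h$ by Lemma~\ref{couple}, separately for each $p$. The expected contribution of $I_p$ then becomes the expectation of a function of the outcome of $J_h$. Now sum over $p$. For every outcome of $J_h$, the sum of these functions is the count obtained above for a tour that contains this outcome. Finally, $J_h$ finds $h\in O$ with probability $\xi_h$. This proves statements 1 and 2. Statement 3 follows in the same way, with $h$ the edge of $N$ at the given node.

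For statement 4, replace $J_h$ by the inspection that runs $J_{e_P}$ and then $J_{f_P}$. Together with $I_p$ it asks at most $2L+2(4L+4)\le r$ questions. In every outcome at least one of $e_P,f_P$ is not in $O$. The proposals that remove this arc have total coefficient at least $1$.

Statement 5 holds because the outcome of $I_p$ is a path set.
\end{proof}

\smallskip
{\bf The drift.} For a function $\Psi$ on perfect matchings, let $\Delta\Psi$ be the sum, over all moves from $N$, of the rate of the move times the change it causes in $\Psi$. By the stopping rule,
\begin{equation}\label{stop}
\Delta\Phi\le\frac32n\cdot\frac W{nL}\le\frac2L\opt .
\end{equation}

We bound $\Delta w'$ using statements 1--3 of Lemma~\ref{rates}. A real edge $h\notin N$ contributes $\xi_hw'(h)$. A real edge $h\in N$ contributes at least $\xi_hw'(h)-w'(h)-\frac1Lw(h)$. A void edge $h\in N$ has nonpositive weight and is removed at rate at least $1$, so it contributes at least $-w'(h)$. The new void edges contribute at least $-\frac1L\sum_p\pi(p)$.

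By (\ref{heavyM}), $\sum_p\pi(p)\le2\opt$. The same bound holds for the weight of the real edges of $N$ at the nodes $\hat a$. The remaining real edges of $N$ form disjoint directed paths and cycles of $G$. Deleting a lightest arc from each cycle leaves a path set with at least half of their weight, so they also weigh at most $2\opt$. Therefore
\begin{equation}\label{lin}
\Delta w'\ \ge\ \sum_hw'(h)\xi_h-w'(N)-\frac6L\opt .
\end{equation}

Next let $P$ be a pair that is not an $M$-pair, with arcs $e$ and $f$. Let $N_e,N_f\in\{0,1\}$ indicate whether they lie in $N$. We claim that
\begin{equation}\label{quad}
\Delta B_P\ \le\ x_fN_e+x_eN_f-(1+s_P)B_P(N).
\end{equation}
If both arcs are in $N$, the right-hand side is $-1$, and statement 4 applies. If only $e$ is in $N$, then $B_P$ can increase only when $f$ is added, which happens at rate $x_f$. The case of only $f$ is symmetric. If neither arc is in $N$, statement 5 gives $\Delta B_P=0$. This proves (\ref{quad}).

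The modified weights were chosen so that
\begin{align*}
w'(N)+\sum_P\lambda_P(x_fN_e+x_eN_f)&=w(N),\\
\sum_hw'(h)\xi_h&=\sum_hw(h)\xi_h-\sum_P\theta_P\mu_Pq_P .
\end{align*}
Also $\lambda_P(1+s_P)=\theta_P\mu_P$. Subtract $\lambda_P$ times (\ref{quad}) from (\ref{lin}) for every $P$ that is not an $M$-pair, and use (\ref{target}). We obtain
\[
\Delta\Phi\ \ge\ \lp+c(M)-\val(N)-\frac6L\opt .
\]
Together with (\ref{stop}), this proves Lemma~\ref{round}. \hfill$\Box$

\section{Proof of Lemma~\ref{ineq}}\label{ineqproof}

Putting the two terms of $D$ over a common denominator gives
\[
D(\alpha,\beta)=\frac{\alpha\,\big(s^2-(1-2\beta)^2\big)}{4(1+s)} .
\]
We may assume that $D>0$, so that $|1-2\beta|<s$. Put $t=\beta/s\in[0,1]$ and $\zeta=(1-2\beta)/s\in(-1,1)$. Then $1/s=\zeta+2t$, and the claim becomes
\[
\frac{s(2-s)}{1+s}\cdot\frac{1-t}{1+t}\cdot(1-\zeta^2)\ \le\ \frac4{17}.
\]
Since $1+s-2s^2(2-s)=(1-s)(1+2s-2s^2)\ge0$, the first factor is at most $\frac1{2s}=\frac12(\zeta+2t)$. So it suffices to prove
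\begin{equation}\label{goal}
\frac{(\zeta+2t)(1-t)}{1+t}\,(1-\zeta^2)\ \le\ \frac8{17}.
\end{equation}

Let $u=\sqrt{2-\zeta}\in(1,\sqrt3)$. By the inequality between the arithmetic and geometric means,
\[
\frac{(\zeta+2t)(1-t)}{1+t}=4+u^2-2(1+t)-\frac{2u^2}{1+t}\ \le\ (2-u)^2 .
\]
Hence the left-hand side of (\ref{goal}) is at most
\[
\varphi(u)=(u^2-1)(3-u^2)(2-u)^2 .
\]
On $(1,\sqrt3)$ the function $\varphi$ is a product of positive affine functions, so $\log\varphi$ is concave. At $u=\frac54$ we have
\[
\varphi\Big(\frac54\Big)=\frac{1863}{4096}<0.455,\qquad (\log\varphi)'\Big(\frac54\Big)=\frac{40}9-\frac{40}{23}-\frac83=\frac8{207}.
\]
Since $u-\frac54<\frac12$, concavity gives $\varphi(u)<0.455\cdot\exp(4/207)<0.465<\frac8{17}$. \hfill$\Box$

\end{document}
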